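\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Optimal bounds for the Stanley depth of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
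The $k$'th syzygy module of a $\ZZ^n$-graded module over $K[x_1,\ldots,x_n]$ is known to have Stanley depth at least $k$. We show that for modules of depth zero this is the only restriction: every sequence $s_0,\ldots,s_{n-1}$ with $k\leq s_k\leq n-1$ is the sequence of Stanley depths of the syzygies in some minimal free resolution. Even for monomial ideals, the Stanley depth of the $k$'th syzygy module can be less than $8k$ in any number of variables.

Squarefree modules behave very differently. We show that the least Stanley depth of a squarefree $k$'th syzygy module lies between $\lfloor 2\sqrt{kn}\rfloor-2k$ and $2\sqrt{kn}-k$, and that its distance from $n$ is of order $\lceil (n-k)^2/n\rceil$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $S=K[x_1,\ldots,x_n]$ is a polynomial ring in $n\geq 2$ variables over an arbitrary field, and all $S$-modules are finitely generated and $\ZZ^n$-graded. Our subject is the behavior of the Stanley depth along a free resolution.

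A \emph{Stanley space} in a module $M$ is a free $K[Z]$-submodule $uK[Z]$, with $u$ homogeneous and $Z$ a set of variables. Writing the vector space $M$ as a finite direct sum of such spaces gives a \emph{Stanley decomposition}, and the \emph{Stanley depth} $\sdepth M$ is the largest $s$ for which this can be done with all $|Z|\geq s$. The inequality $\sdepth M\geq\depth M$, known as Stanley's conjecture \cite{Sta}, was disproved by Duval, Goeckner, Klivans and Martin \cite{DGKM}. One homological lower bound does hold in general. Fl{\o}ystad and Herzog \cite[Theorem 2.2]{FH}, and Bruns, Krattenthaler and Uliczka \cite[Corollary 2.12]{BKU}, proved that a $k$'th syzygy module has Stanley depth at least $k$, for $k\leq n$.

Let $Z_k(M)$ be the $k$'th syzygy module in the minimal free resolution of $M$, with $Z_0(M)=M$. Fl{\o}ystad and Herzog expected the bound $k$ to be much too weak, and raised the possibility that $\sdepth Z_1(M)\geq \sdepth M$ always holds. The Koszul complex supports this, since $\sdepth Z_k(K)\geq\lfloor (n+k)/2\rfloor$ for $k\geq 1$ by \cite{BKU}, and $\sdepth Z_k(K)=n-1$ for $\lfloor n/2\rfloor\leq k<n$ by Katth\"an and Sieg \cite{KS}. However Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM} found a module whose Stanley depth drops on passing to the syzygy module, answering a question in \cite{He}.

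Our first main result, Theorem~\ref{main}, determines all the possibilities for a resolution of length $n$. \emph{Integers $s_0,\ldots,s_{n-1}$ are the Stanley depths of $Z_0(M),\ldots,Z_{n-1}(M)$ for some module $M$ of depth zero if and only if}
\[
k\leq s_k\leq n-1\qquad\text{\emph{for all }}k.
\]
So the bound $k$ is attained for every $n$ and $k$, and the Stanley depths of the different syzygies are independent of each other. The lower bound was known to be attained for $k=1$, by high powers of the graded maximal ideal $\mm$, see Cimpoea\c s \cite{Ci}, and our extremal modules generalize these powers. A second ingredient is that \emph{every} module acquires Stanley depth at least $n-1$ when a suitable free summand is added, Proposition~\ref{stable}. That a free summand can raise the Stanley depth was shown by Ichim and Zarojanu \cite{IZ}, with examples in four and six variables.

One may still hope for a bound growing with $n$ for the syzygies of monomial ideals. Theorem~\ref{ideals} rules this out: for all $n$ and $k$ there is a monomial ideal $I$ with $\sdepth Z_k(S/I)<8k$.

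\medskip
For squarefree modules, on the other hand, the expectation of Fl{\o}ystad and Herzog is correct, and we find the true size of the bound. Let $s(n,k)$ be the least Stanley depth of a squarefree $k$'th syzygy module. From \cite[Theorem 2.6]{FH} one obtains that $s(n,k)$ is at least about $\sqrt{2(n-k)}+k$, so that each step in the resolution gains about one. Our second main result, Theorem~\ref{squarefree}, gives
\[
\lfloor 2\sqrt{kn}\rfloor-2k\ \leq\ s(n,k)\ \leq\ 2\sqrt{kn}-k
\]
and
\[
\frac{(n-k)^2}{4n}\ <\ n-s(n,k)\ \leq\ \left\lceil\frac{2(n-k)^2}{n}\right\rceil .
\]
Thus $s(n,k)$ is asymptotic to $2\sqrt{kn}$ whenever $k/n\to 0$. At the other end of the resolution, every squarefree $k$'th syzygy module with $k\geq n-\sqrt{n/2}$ has Stanley depth at least $n-1$.

The method of \cite{FH} is to pass to an initial module and decompose the resulting monomial ideals one at a time. We work with the module itself. We show that certain partitions of $\{0,1,2\}^n$ into boxes give Stanley decompositions of all squarefree $k$'th syzygy modules at once, and that $k$ adds up when such partitions are multiplied. The factors we use build on the cyclic interval partitions of Keller, Shen, Streib and Young \cite{KSSY} and of Ge, Lin and Shen \cite{GLS}, and on the bracketing of Greene and Kleitman \cite{GK}.

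\medskip
The paper has four sections. Section 1 classifies the sequences of Stanley depths of syzygies, and Section 2 treats monomial ideals. In Section 3 we prove the bounds for squarefree modules, taking for granted two box partitions. These are constructed in Section 4.

\section{Stanley depth of syzygies of multigraded modules}

In this section we first construct syzygy modules of least possible Stanley depth. We then show that the Stanley depth can be raised by free summands, and combine the two constructions to prescribe it at every step of a minimal resolution.

\medskip
We write $\epsilon_1,\ldots,\epsilon_n$ for the unit vectors of $\ZZ^n$. For $A\subseteq[n]=\{1,\ldots,n\}$ let $\epsilon_A=\sum_{i\in A}\epsilon_i$ and $x_A=\prod_{i\in A}x_i$, and put $\one=\epsilon_{[n]}$. Multidegrees are compared coordinatewise, and $|a|$ is the sum of the coordinates of $a$. For an integer $t$, we let $M_t$ be the part of $M$ of total degree $t$. By convention $\sdepth 0=\infty$.

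A module $N$ is a \emph{$k$'th syzygy module} if there is an exact sequence $0\to N\to F_{k-1}\to\cdots\to F_0$ with the $F_i$ free. (The module called $Z_p$ in \cite{FH} is a $(p+1)$'th syzygy module.) As recalled above, for $k\leq n$ we then have
\begin{equation}\label{FHbound}
\sdepth N\geq k.
\end{equation}
We also use that an exact sequence $0\to M'\to M\to M''\to 0$ gives
\begin{equation}\label{exact}
\sdepth M\geq\min\{\sdepth M',\sdepth M''\},
\end{equation}
see \cite[Proposition 2.6]{BKU}.

\begin{Theorem}\label{main}
Let $s_0,\ldots,s_{n-1}$ be integers. There is a module $M$ of depth zero with $\sdepth Z_k(M)=s_k$ for $k=0,\ldots,n-1$ if and only if $k\leq s_k\leq n-1$ for all $k$.
\end{Theorem}

We begin with the extremal modules. Fix $0\leq k\leq n-1$ and $t\geq k$. Choose a finite field extension $K'$ of $K$, say of degree $c$, which contains $n$ distinct elements $\alpha_1,\ldots,\alpha_n$. Let $R=K'[y_1,\ldots,y_k]$ with its standard grading, and put $\ell_i=\sum_{j=1}^k\alpha_i^{j-1}y_j$. Any $k$ of the forms $\ell_1,\ldots,\ell_n$ are a basis of $R_1$ over $K'$. Define an $S$-module $W=W(k,t)$ by
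\[
W=\bigoplus_{a\in\NN^n}W_a,\qquad W_a=\Hom_K(R_{t-k-|a|},K),
\]
where $x_i\colon W_a\to W_{a+\epsilon_i}$ is the transpose of multiplication by $\ell_i$. This is a nonzero module of finite length. For $k=1$ it is a direct sum of $c$ copies of $S/\mm^t$.

\begin{Lemma}\label{betti}
Let $i\geq k$ and $a\in\NN^n$, and put $g=|\supp a|$. Then $\Tor_i^S(W,K)_a$ has dimension $c\binom{g-k}{i-k}$ if $g\geq i$ and $|a|=t+i-k$, and it is zero otherwise.
\end{Lemma}

\begin{proof}
In degree $a$, the Koszul complex of $W$ has $i$'th term $\bigoplus W_{a-\epsilon_A}$, where $A$ runs over the $i$-subsets of $\supp a$. So we may assume $g\geq i$. The $K$-dual of this complex is a graded strand of the Koszul complex of $R$ on the forms $\ell_j$ with $j\in\supp a$, and the $i$'th term corresponds to
\[
\textstyle\bigwedge^{g-i}(K')^g\otimes_{K'}R_{t-k-|a|+i}.
\]
Since $g\geq k$, these forms span $R_1$. After a change of basis they become $y_1,\ldots,y_k$ followed by $g-k$ zeros. Hence there is homology at this term only when $t-k-|a|+i=0$, and its dimension over $K'$ is then $\binom{g-k}{g-i}=\binom{g-k}{i-k}$.
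\end{proof}

\begin{Corollary}\label{slow}
The module $X=X(k,t)=Z_k(W(k,t))$ is generated in total degree $t$ and has a linear resolution. If $t$ is large, then
\[
\dim_KX_{t+1}<(k+1)\dim_KX_t.
\]
\end{Corollary}

\begin{proof}
The first statement is immediate from the lemma, which also gives $\dim X_t\leq c\binom{t+n-1}{n-1}$. Counting only the degrees with full support, we see that the number $\beta$ of minimal relations of $X$ is at least $c(n-k)\binom{t}{n-1}$. So $\beta>(n-k-1)\dim X_t$ for large $t$. Now use $\dim X_{t+1}=n\dim X_t-\beta$.
\end{proof}

For an integer $L\geq1$, let $M^{(L)}$ be the module obtained from $M$ by the flat base change $x_i\mapsto x_i^L$. Its minimal resolution arises from that of $M$ by the same substitution, which multiplies the degrees of all basis elements by $L$. In particular $Z_k(M^{(L)})=Z_k(M)^{(L)}$. Moreover $(M^{(L)})_{La}=M_a$, with $x_i^L$ acting as $x_i$ does on $M$.

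Slow growth as in Corollary~\ref{slow} bounds the Stanley depth, even in the presence of other summands.

\begin{Lemma}\label{obstruction}
Let $X$ be generated in total degree $t$, with $\dim X_{t+1}<(s+1)\dim X_t$. Let $D$ be the set of degrees of the minimal generators of $X$, and let $Y$ be a module with $Y_{La}=0$ for all $a\in D$. Then $\sdepth (X^{(L)}\oplus Y)\leq s$.
\end{Lemma}

\begin{proof}
Suppose $X^{(L)}\oplus Y=\bigoplus_j u_jK[Z_j]$ with all $|Z_j|\geq s+1$. The elements $mu_j$, with $m$ a monomial of $K[Z_j]$, form a $K$-basis. Consider such an element of degree $La$ with $a\in D$. If $m\neq1$, then $u_j$ has total degree less than $Lt$, so $u_j\in Y$ and $mu_j\in Y_{La}=0$. This is impossible. Hence exactly $\dim X_t$ of the $u_j$ have their degree in $LD$, and they lie in $X^{(L)}$. Multiplying each of these by the $x_i^L$ with $x_i\in Z_j$ gives at least $(s+1)\dim X_t$ distinct basis elements. They all lie in $\bigoplus_{|b|=t+1}(X^{(L)})_{Lb}=X_{t+1}$, a contradiction.
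\end{proof}

The condition on $Y$ cannot be dropped, as the next result shows.

\begin{Proposition}\label{stable}
Let $Y$ be any module, and $F\to Y$ a surjection with $F$ free. Then $\sdepth(Y\oplus F^r)\geq n-1$ for all large $r$.
\end{Proposition}

\begin{proof}
1. Take a Stanley decomposition of $Y$, and suppose it has a space $uK[Z]$ with two variables $x,y$ outside $Z$. Let $v_1,\ldots,v_q$ be the remaining variables outside $Z$, and let $Se$ be free with $\deg e=\deg u$. In $Y\oplus Se$ we replace $uK[Z]$ by the Stanley spaces
\[
(u+e)K[Z,x],\quad eK[Z,y],\quad xy\,eK[Z,x,y],\quad v_jeK[Z,x,y,v_1,\ldots,v_j],
\]
where $j=1,\ldots,q$, and keep the other spaces. The sum of all these contains $(u+e)K[Z]$ and $eK[Z]$, hence $uK[Z]$, and hence $Y$. It also maps onto $Se$, so it equals $Y\oplus Se$. The sum is direct by comparison of Hilbert series, since $K[Z,x]\oplus K[Z,y]\oplus xyK[Z,x,y]$ and $K[Z]\oplus K[Z,x,y]$ have the same series.

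\noindent 2. Every new space has more variables than the space it replaces. So after finitely many such steps we reach a free module $G$ with $\sdepth(Y\oplus G)\geq n-1$. By induction, each summand $S(-b)$ of $G$ has $b\geq a$ for some summand $S(-a)$ of $F$. Then $S(-b)$ embeds in $S(-a)$, and the cokernel has a filtration by shifts of the modules $S/(x_i)$. Therefore for large $r$ we may embed $G$ in $F^r$ with a cokernel of Stanley depth at least $n-1$, and we conclude by (\ref{exact}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. If $\depth M=0$ and $k<n$, then $Z_k(M)$ is not free, so its Stanley depth is at most $n-1$. Together with (\ref{FHbound}) this shows that the condition is necessary.

\noindent 2. Conversely let $k\leq s_k\leq n-1$ for all $k$, and fix a large $t$. Let $N_k$ be the module $Z_{s_k-k}(W(s_k,t))$, shifted in degree by $k\lambda(\epsilon_1-\epsilon_2)$. We take the integer $\lambda$ so large that for $j\neq k$ the degrees of the basis elements in the minimal resolution of $N_j$ are incomparable with those for $N_k$. The module $X_k=Z_k(N_k)$ is a shift of $X(s_k,t)$. Put $L=n$.

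\noindent 3. We define modules $Y_k$, $G_k$ and $P_k$ for $k=n-1,n-2,\ldots,0$, in this order. Let
\[
Y_k=\bigoplus_{j\neq k}Z_k(N_j)^{(L)}\ \oplus\ \bigoplus_{l>k}Z_k(P_l).
\]
By Proposition~\ref{stable} there is a free module $G_k$ with $\sdepth(Y_k\oplus G_k)\geq n-1$, such that each basis element of $G_k$ has the degree of a minimal generator of $Y_k$. Put
\[
P_k=\bigl(G_k/(x_1,\ldots,x_k)G_k\bigr)(\epsilon_1+\cdots+\epsilon_k).
\]
Its minimal resolution is a sum of Koszul complexes. Hence $Z_k(P_k)\cong G_k$, and $Z_j(P_k)=0$ for $j>k$. So the module $M=\bigoplus_k(N_k^{(L)}\oplus P_k)$ satisfies
\[
Z_k(M)\cong X_k^{(L)}\oplus Y_k\oplus G_k .
\]
It has depth zero, since $s_{n-1}=n-1$ and so $N_{n-1}$ has finite length. As $X_k^{(L)}$ is an $s_k$'th syzygy module, (\ref{FHbound}) and (\ref{exact}) give $\sdepth Z_k(M)\geq s_k$.

\noindent 4. Each basis element in the minimal resolution of $P_l$ has degree at least $b'-\one$, where $b'$ is the degree of some minimal generator of $Y_l$. By descending induction on $k$ it follows that each minimal generator of $Y_k$ has degree at least
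\[
Lb-(n-1-k)\one,
\]
where $b$ is the degree of a minimal generator of some $Z_l(N_j)$ with $l\geq k$ and $(l,j)\neq(k,k)$. The same then holds for $G_k$.

Now let $a$ be the degree of a minimal generator of $X_k$, and suppose $(Y_k\oplus G_k)_{La}\neq0$. Then $Lb-(n-1)\one\leq La$ for some $b$ as above, and so $b\leq a$. For $j\neq k$ this contradicts the choice of $\lambda$. For $j=k$ we have $l>k$, so $|b|>|a|$, which is also a contradiction. Thus Corollary~\ref{slow} and Lemma~\ref{obstruction} give $\sdepth Z_k(M)\leq s_k$.
\end{proof}

\begin{Remark}
If $s_k=k$ for all $k$, the modules $P_k$ may be omitted, since the lower bound then comes from (\ref{FHbound}). So there is a module $M$ of finite length with $\sdepth Z_k(M)=k$ for $k=0,\ldots,n$. In contrast, Proposition~\ref{stable} shows that every module has a nonminimal resolution in which the $k$'th syzygy module has Stanley depth at least $n-1$ for all $k\geq1$.
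\end{Remark}

\section{Stanley depth of syzygies of monomial ideals}

The modules $W(k,t)$ are in general far from cyclic. Here we show that the bound (\ref{FHbound}) remains sharp up to a constant factor for the syzygies of $S/I$. The same argument shows that the bound of the next section has the right order for squarefree monomial ideals.

\begin{Theorem}\label{ideals}
Let $k\geq 1$.
\begin{itemize}
\item[(a)] For every $n\geq k$ there is a monomial ideal $I\subset S$ with $\sdepth Z_k(S/I)<8k$.
\item[(b)] For every sufficiently large $n$ there is a squarefree monomial ideal $I\subset S$ with $\sdepth Z_k(S/I)<8\sqrt{kn}$.
\end{itemize}
\end{Theorem}

We choose the ideals at random and use only their Hilbert series, that is, the Hilbert depth of \cite{BKU} and \cite{Ul}. Let $I$ be generated by a finite set of monomials, and let $T$ be the $k$'th syzygy module in the Taylor resolution of $S/I$, see \cite{Ei}. It is the direct sum of $Z_k(S/I)$ and a free module. If $\sdepth Z_k(S/I)\geq s$, where $s\leq n$, then $\sdepth T\geq s$, and therefore
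\begin{equation}\label{positive}
(1-q)^s\sum_{j}(\dim_KT_j)\,q^j\quad\text{has nonnegative coefficients.}
\end{equation}
If $c$ of the generators divide $x^a$, then exactness of the Taylor complex gives $\dim T_a=\sum_{j\geq k}(-1)^{j-k}\binom cj$.

Now select the generators from a fixed finite set of monomials, independently and each with probability $\rho$. If $N$ members of this set divide $x^a$, the expected value of $\dim T_a$ is
\[
\psi_\rho(N)=\sum_{j\geq k}(-1)^{j-k}\binom Nj\rho^j .
\]
We have $0\leq\psi_\rho(N)\leq e^{N\rho}$. When $\rho\to0$ and $N\rho\to\mu$, this value tends to
\[
\psi(\mu)=\sum_{j\geq k}(-1)^{j-k}\frac{\mu^j}{j!}=(-1)^k\Bigl(e^{-\mu}-\sum_{j<k}\frac{(-\mu)^j}{j!}\Bigr).
\]
Put $\xi=k-\frac12$. By the Cauchy--Saalsch\"utz formula \cite[\S12.21]{WW},
\[
\Psi(z):=\int_0^\infty\psi(\mu)\mu^{-z-1}\,d\mu=(-1)^k\Gamma(-z)\qquad\text{for }\re z=\xi .
\]

\begin{Lemma}\label{mellin}
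Let $g\geq0$ be a function on $(0,\infty)$ with $\int_0^\infty g(\mu)\mu^{-z-1}d\mu=m(z)\Psi(z)$ for $\re z=\xi$. Then $|m(z)|\leq e^{\pi|y|}|m(\xi)|$ for $z=\xi+y\sqrt{-1}$.
\end{Lemma}

\begin{proof}
Since $g\geq0$ we have $|m(z)\Psi(z)|\leq|m(\xi)\Psi(\xi)|$. The reflection formula gives $|\Psi(z)|=\pi/(\cosh(\pi y)|\Gamma(1+z)|)$. As $|\Gamma(1+z)|\leq\Gamma(1+\xi)$, this is at least $e^{-\pi|y|}|\Psi(\xi)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
1. In (a) we may take $I=\mm$ if $n<8k$. So let $s=8k\leq n$, and suppose that $\sdepth Z_k(S/I)\geq s$ for all monomial ideals $I$. Then (\ref{positive}) also holds for the expected Hilbert series.

Select the generators among all monomials of degree $t$, and fix $j\geq0$. A monomial of degree $t+j$ has at most $N_j=\binom{j+n-1}{n-1}$ divisors of degree $t$. Equality holds when all its exponents are at least $j$, and the proportion of such monomials tends to $1$ as $t\to\infty$. So the expected value of $\dim T_{t+j}$, divided by $\binom{t+n-1}{n-1}$, tends to $\psi_\rho(N_j)$. Since $T$ vanishes in degrees below $t$, we conclude that $(1-q)^s\sum_{j\geq0}\psi_\rho(N_j)q^j$ has nonnegative coefficients. Multiplying by $(1+q+\cdots+q^{l-1})^s$ we obtain
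\[
\sum_{i=0}^s(-1)^i\binom si\psi_\rho(N_{j-il})\geq0\qquad\text{for } j\geq sl.
\]

\noindent 2. Given real numbers $v>s\eta>0$, put $j=\lfloor vp\rfloor$, $l=\lfloor\eta p\rfloor$ and $\rho=(n-1)!/p^{n-1}$, and let $p\to\infty$. With $f(v)=\psi(v^{n-1})$ we get $\sum_i(-1)^i\binom sif(v-i\eta)\geq0$. Letting $\eta\to0$ shows that $f^{(s)}\geq0$. In terms of $\mu=v^{n-1}$ and $\theta=\mu\frac{d}{d\mu}$ this says that
\[
g(\mu):=v^sf^{(s)}(v)=\prod_{i=0}^{s-1}\bigl((n-1)\theta-i\bigr)\,\psi(\mu)\geq0 .
\]
Each $\theta^j\psi$ is $O(\mu^k)$ at $0$ and $O(\mu^{k-1})$ at $\infty$. Integration by parts therefore shows that Lemma~\ref{mellin} applies, with $m(z)=\prod_{i=0}^{s-1}((n-1)z-i)$.

Take $y=2\xi$, so that $m(z)\neq0$. Since $0\leq i\leq2(n-1)\xi$, we have $|(n-1)z-i|\geq\sqrt5\,|(n-1)\xi-i|$. The lemma gives $m(\xi)\neq0$ and $5^{4k}\leq e^{2\pi\xi}<e^{2\pi k}$. This is false because $5^4>e^{2\pi}$, and (a) follows.

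\noindent 3. For (b) put $s=\lceil8\sqrt{kn}\,\rceil$, and suppose that for infinitely many $n$ all squarefree monomial ideals have $\sdepth Z_k(S/I)\geq s$. Fix $\mu>0$, and for large such $n$ let
\[
J=\lfloor s/2\rfloor,\qquad d=\lfloor(1-e^{-1/\xi})J\rfloor,\qquad\rho=\mu\big/\tbinom Jd .
\]
Select the generators among the squarefree monomials of degree $d$. The expected Hilbert series of $T$ is $\sum_j\binom nj\psi_\rho\bigl(\binom jd\bigr)q^j/(1-q)^j$. Taking the coefficient of $q^J$ in (\ref{positive}) we find
\[
\sum_{i=0}^J(-1)^i\,\gamma_i\,\psi_\rho\Bigl(\tbinom{J-i}{d}\Bigr)\geq0,\qquad\text{where}\quad\gamma_i=\binom{s-J+i}{i}\binom{n}{J-i}\Big/\binom nJ .
\]
As $n\to\infty$ we have $\gamma_i\to(16k)^i/i!$ and $\rho\binom{J-i}{d}\to\mu e^{-i/\xi}$. Also $\gamma_i\leq(sJ/(n-J))^i/i!$, where $sJ/(n-J)$ is bounded, and the values of $\psi_\rho$ in the sum are at most $e^\mu$. So by dominated convergence
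\[
g(\mu):=\sum_{i\geq0}\frac{(-16k)^i}{i!}\,\psi(\mu e^{-i/\xi})\geq0 .
\]
Integrating term by term, we see that Lemma~\ref{mellin} applies with $m(z)=\exp(-16ke^{-z/\xi})$. For $y=\pi\xi$ it gives $32k/e\leq\pi^2\xi$. This is false because $32/e>\pi^2$.
\end{proof}

\section{Stanley depth of squarefree syzygies}

We now turn to squarefree modules, where there is a much stronger lower bound than (\ref{FHbound}). Following Yanagawa \cite{Ya}, a module $M$ is \emph{squarefree} if it is $\NN^n$-graded and $x_i\colon M_a\to M_{a+\epsilon_i}$ is bijective for all $a\in\NN^n$ with $a_i>0$. The basis elements in the minimal resolution of such a module have degrees of the form $\epsilon_F$, and all $Z_k(M)$ are again squarefree. We write $M_F$ for $M_{\epsilon_F}$.

\begin{Theorem}\label{squarefree}
Let $1\leq k\leq n-1$, and let $s(n,k)$ be the least Stanley depth of a squarefree $k$'th syzygy module over $S$. Then
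\begin{equation}\label{first}
\bigl\lfloor2\sqrt{k(n+k)}\bigr\rfloor-2k\ \leq\ s(n,k)\ \leq\ \bigl\lfloor\sqrt{4k(n+1)+1}\bigr\rfloor-k-1
\end{equation}
and
\begin{equation}\label{second}
\frac{(n-k)^2}{4n}\ <\ n-s(n,k)\ \leq\ \left\lceil\frac{2(n-k)^2}{n}\right\rceil .
\end{equation}
\end{Theorem}

Since $4k(n+1)+1\leq(2\sqrt{kn}+1)^2$, the estimate (\ref{first}) implies the one stated in the introduction. Our Stanley decompositions come from the following objects.

\begin{Definition}
A \emph{box} in $\{0,1,2\}^n$ is a product of $n$ sets, its \emph{sides}, each of which is one of
\[
\{0\},\quad\{0,1\},\quad\{1\},\quad\{1,2\},\quad\{2\}.
\]
A partition of $\{0,1,2\}^n$ into boxes has \emph{type} $(a,b)$ if each box has at most $a$ sides $\{2\}$ and at most $b$ sides $\{0\}$. It is \emph{monotone} if there is a map $\phi$ from its boxes to a totally ordered set with the following property: whenever changing one letter $1$ to $2$ takes a word from a box $Q$ to a different box $Q'$, we have $\phi(Q)<\phi(Q')$.
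\end{Definition}

The product of monotone box partitions of $\{0,1,2\}^{n}$ and $\{0,1,2\}^{n'}$, of types $(a,b)$ and $(a',b')$, is a box partition of $\{0,1,2\}^{n+n'}$ of type $(a+a',b+b')$. It is monotone for the lexicographic order.

We identify a word $w\in\{0,1,2\}^n$ with the pair of sets $C\subseteq G$, where $C=\{i: w_i=2\}$ and $G=\{i: w_i\geq1\}$. The boxes are then the sets
\[
Q(A,F,B,T)=\{(C,G): A\subseteq C\subseteq F,\ B\subseteq G\subseteq T\}
\]
with $A\subseteq F\subseteq B\subseteq T\subseteq[n]$. This box has $|A|$ sides $\{2\}$ and $n-|T|$ sides $\{0\}$.

\begin{Proposition}\label{transfer}
If $\{0,1,2\}^n$ has a monotone box partition of type $(k,b)$, then $\sdepth M\geq n-b$ for every squarefree $k$'th syzygy module $M$.
\end{Proposition}

\begin{proof}
1. Define integers $\kappa(C)$, possibly negative, by $\dim M_F=\sum_{C\subseteq F}\kappa(C)$ for all $F\subseteq[n]$. Let $A\subseteq F$ with $|A|\leq k$. The module $S/(x_i: i\in A)$ has projective dimension at most $k$, and $M$ is a $k$'th syzygy module. So $\Tor_j^S(S/(x_i: i\in A),M)=0$ for $j>0$, which means that the Koszul complex of $M$ on these variables is acyclic. Its Euler characteristic in degree $\epsilon_F$ gives
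\begin{equation}\label{euler}
\dim\Bigl(M_F\Big/\sum_{i\in A}x_iM_{F\setminus i}\Bigr)=\sum_{A'\subseteq A}(-1)^{|A'|}\dim M_{F\setminus A'}=\sum_{A\subseteq C\subseteq F}\kappa(C).
\end{equation}
For each box $Q=Q(A,F,B,T)$ of the partition, choose a set $U_Q\subseteq M_F$ which lifts a basis of the quotient in (\ref{euler}). We claim that
\begin{equation}\label{decomposition}
M=\bigoplus_{Q=Q(A,F,B,T)}\ \bigoplus_{u\in U_Q}x_{B\setminus F}\,u\,K[x_i: i\in T]
\end{equation}
is a Stanley decomposition. As $|T|\geq n-b$, this will prove the proposition.

\noindent 2. Let $a\in\NN^n$ have support $G$. A box contributes to (\ref{decomposition}) in degree $a$ precisely when $B\subseteq G\subseteq T$. Call such a box \emph{active}. Multiplication by $x^{a-\epsilon_G}$ is a bijection $M_G\to M_a$. So the claim amounts to the following: the elements $x_{G\setminus F}\,u$, for $Q$ active and $u\in U_Q$, form a basis of $M_G$.

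The intervals $[A,F]$ of the active boxes partition the set of subsets of $G$. By (\ref{euler}), the number of these elements is therefore $\sum_{C\subseteq G}\kappa(C)=\dim M_G$. It remains to show that their span $E$ is all of $M_G$.

\noindent 3. We prove that $x_{G\setminus F}M_F\subseteq E$ for each active box $Q=Q(A,F,B,T)$, by induction on $\phi(Q)$. The pair $(F,G)$ lies in $Q$. For $i\in A$ the pair $(F\setminus i,G)$ lies in a different active box $Q'=Q(A',F',B',T')$, and $\phi(Q')<\phi(Q)$. Since $F\setminus i\subseteq F'$, we get
\[
x_{G\setminus F}\,x_iM_{F\setminus i}\subseteq x_{G\setminus F'}M_{F'}\subseteq E .
\]
As $M_F$ is spanned by $U_Q$ and the spaces $x_iM_{F\setminus i}$ with $i\in A$, the induction is complete. Finally the box containing $(G,G)$ has $F=G$, and so $E=M_G$.
\end{proof}

In the next section we construct monotone box partitions of $\{0,1,2\}^N$
\begin{itemize}
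\item of type $(1,N-s)$, when $s\geq0$ and $N\geq\lfloor s^2/4\rfloor+s$ (Proposition~\ref{cyclic}),
\item of type $(N-r,1)$, when $r\geq1$ and $N=r(2r-1)$ (Proposition~\ref{brackets}).
\end{itemize}
With these at hand we can prove the theorem.

\begin{proof}[Proof of Theorem \ref{squarefree}]
1. Let $s=\lfloor2\sqrt{k(n+k)}\rfloor-2k$. Then $s\geq0$ and $s^2/(4k)+s\leq n$. Write $s=s_1+\cdots+s_k$ with nonnegative integers $s_j$ differing by at most one, and choose an integer $m$ with $|s_j-2m|\leq1$ for all $j$. Then $\lfloor s_j^2/4\rfloor=ms_j-m^2$, and so
\[
\sum_{j=1}^k\bigl(\lfloor s_j^2/4\rfloor+s_j\bigr)=ms-km^2+s\leq\frac{s^2}{4k}+s\leq n .
\]
Hence $n=N_1+\cdots+N_k$ with $N_j\geq\lfloor s_j^2/4\rfloor+s_j$. The product of the corresponding partitions from Proposition~\ref{cyclic} has type $(k,n-s)$. By Proposition~\ref{transfer} we get $s(n,k)\geq s$.

\noindent 2. Let $h=n-k$ and $b=\lceil2h^2/n\rceil$. If $b\geq h$, then $s(n,k)\geq n-b$ by (\ref{FHbound}). Otherwise write $h=r_1+\cdots+r_b$ with positive integers $r_j$ differing by at most one. Then $\sum r_j^2\leq h^2/b+b/4$, and so
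\[
\sum_{j=1}^br_j(2r_j-1)\leq\frac{2h^2}{b}+\frac b2-h\leq n .
\]
Take the product of the corresponding partitions from Proposition~\ref{brackets}, and on each remaining coordinate use the partition into $\{0,1\}$ and $\{2\}$. The result is monotone of type $(n-h,b)=(k,b)$. So again $s(n,k)\geq n-b$.

\noindent 3. For the opposite inequalities we use a squarefree version of the modules of Section 1. Let $k\leq d\leq n-1$, and define $V$ by
\[
V_a=\Hom_K(R_{d-k-|\supp a|},K)\qquad\text{for } a\in\NN^n .
\]
Here $x_i$ acts on $V_a$ as the identity if $a_i>0$, and as the transpose of $\ell_i$ if $a_i=0$. This module is squarefree, and in the degrees $\epsilon_F$ its Koszul complex agrees with that of $W(k,d)$. By Lemma~\ref{betti}, a minimal presentation of $X=Z_k(V)$ consists of $c$ generators for each $d$-set $F$ and $c(d+1-k)$ relations for each $(d+1)$-set $G$. Thus $\dim X_F=c$ and $\dim X_G=ck$.

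Take a Stanley decomposition of $X$ with at least $s(n,k)$ variables in each space. Exactly $c\binom nd$ of the spaces start in total degree $d$. Multiplying the generator of such a space by those of its variables which lie outside its support gives independent elements of the $X_G$. Hence $(s(n,k)-d)\binom nd\leq k\binom n{d+1}$. With $p=d+1$ and $P=k(n+1)$ this reads
\begin{equation}\label{upper}
s(n,k)\leq p+\frac Pp-k-1\qquad\text{for } k+1\leq p\leq n .
\end{equation}

\noindent 4. Let $\sigma=\lfloor\sqrt{4P+1}\rfloor$ and $p=\lceil(\sigma+1)/2\rceil$. Since $k^2<P\leq n^2-1$, we have $k+1\leq p\leq n$. The square $(\sigma+1)^2$ exceeds $4P+1$, so it is at least $4P+4$. Therefore $p(\sigma+1-p)=\lfloor(\sigma+1)^2/4\rfloor>P$, that is, $p+P/p<\sigma+1$. Now (\ref{upper}) gives $s(n,k)\leq\sigma-k-1$, which completes (\ref{first}). It follows that
\[
n-s(n,k)\geq n+k+1-\sqrt{4P+1}=\frac{h(h+2)}{n+k+1+\sqrt{4P+1}}>\frac{h^2}{4n},
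\]
which completes (\ref{second}).
\end{proof}

\begin{Remark}
For $k\geq2$ the two sides of (\ref{first}) differ by at most $k-1$, for every $n$. For instance the least Stanley depth of a squarefree second syzygy module is determined to within one. When $k$ is proportional to $n$, a constant factor remains between our bounds. We do not know whether the upper bound in (\ref{first}) is always an equality.
\end{Remark}

\begin{Remark}
The bound in \cite[Theorem 2.6]{FH} improves when the submodule being resolved is generated in high degrees. Theorem~\ref{squarefree} makes no assumption on the degrees, and does not include this refinement.
\end{Remark}

\section{Monotone box partitions}

In this section we construct the two partitions used above. The first one is modelled on the block structures of \cite{KSSY} and \cite{GLS}, and its intervals are selected greedily as in \cite[Theorem 3.4]{FH}. For modules we need an additional property: the intervals must be compatible with a single rule for removing the elements of a set one at a time.

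\medskip
Place $1,\ldots,N$ clockwise on a circle. An \emph{arc} is a sequence of at least one and at most $N$ consecutive points, taken clockwise. We use the cycle lemma \cite{DM} in two standard forms. Suppose an integer is attached to each point, and call a point \emph{good} if the $N$ partial sums obtained by starting there, and moving in a fixed direction, are all positive.
\begin{itemize}
\item If the integers have sum $1$, there is a good point.
\item If they are all at most $1$ and have sum $q\geq0$, there are exactly $q$ good points.
\end{itemize}

\begin{Lemma}\label{tree}
One can assign an element $\iota(G)\in G$ to each nonempty $G\subseteq[N]$, and a set $\Omega(B)\subseteq[N]\setminus B$ to each $B\subseteq[N]$, such that the following holds.
\begin{itemize}
\item[1.] $|\Omega(B)|=\bigl\lfloor\frac{N+1}{|B|+1}\bigr\rfloor-1$.
\item[2.] If $H$ is a nonempty subset of $\Omega(B)$, then $\iota(B\cup H)\in H$.
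\end{itemize}
\end{Lemma}

\begin{proof}
For $1\leq t\leq p\leq N+1$ put
\[
\sigma_p(t)=\left\lfloor\frac{N+1-t}{p}\right\rfloor+1 .
\]
These numbers are positive, and weakly decreasing in both $t$ and $p$. Moreover $\sum_{t=1}^p\sigma_p(t)=N+1$ and $\sigma_p(p)=\lfloor(N+1)/p\rfloor$. Given a set $B$ with $|B|\leq p$, give its $t$'th smallest element the weight $\sigma_p(t)$, and give the points outside $B$ the weight $0$. Let $\wt_{B,p}(J)$ be the total weight of an arc $J$.

For $p=|G|\geq1$ the numbers $\wt_{G,p}(i)-1$ have sum $1$. So there is a point $\iota(G)$ such that
\begin{equation}\label{start}
\wt_{G,|G|}(J)>|J|\quad\text{for all arcs $J$ starting at $\iota(G)$.}
\end{equation}
This point has positive weight, so it lies in $G$. Let $\Omega(B)$ be the set of points $i$ such that
\begin{equation}\label{end}
\wt_{B,|B|+1}(J)<|J|\quad\text{for all arcs $J$ ending at $i$.}
\end{equation}
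These points have weight $0$, so they are not in $B$. For $p=|B|+1$ the numbers $1-\wt_{B,p}(i)$ are at most $1$ and have sum $\sigma_p(p)-1$. The cycle lemma, read counterclockwise, gives property 1.

Now let $G=B\cup H$ with $\emptyset\neq H\subseteq\Omega(B)$, and suppose $\iota(G)\in B$. Let $i$ be the first point of $H$ clockwise from $\iota(G)$, and let $J$ be the arc which starts at $\iota(G)$ and ends just before $i$. Then $J\cap G=J\cap B$. The rank of a point of $B$ is at least as large in $G$ as in $B$, and $|G|\geq|B|+1$. Hence by (\ref{start})
\[
\wt_{B,|B|+1}(J)\geq\wt_{G,|G|}(J)\geq|J|+1 .
\]
So the arc $J\cup\{i\}$ violates (\ref{end}). This proves property 2.
\end{proof}

\begin{Proposition}\label{cyclic}
If $s\geq0$ and $N\geq\lfloor s^2/4\rfloor+s$, then $\{0,1,2\}^N$ has a monotone box partition of type $(1,N-s)$.
\end{Proposition}

\begin{proof}
1. We may assume $N\geq1$. Starting from a set $G$ and repeatedly removing the element given by $\iota$, we get a chain of sets from $G$ down to $\emptyset$. Write $F\preceq G$ if $F$ belongs to this chain. This relation is transitive. Let $I(B)$ be the interval $[B,B\cup\Omega(B)]$. By repeated use of property 2 of the lemma, $B\preceq G$ for all $G\in I(B)$.

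If $I(B')$ and $I(B)$ have a common element $G$ and $|B'|\leq|B|$, then $B'$ and $B$ both belong to the chain of $G$. So $B'\subseteq B\subseteq G$, and therefore $B\in I(B')$.

\noindent 2. For $F\subseteq[N]$ let $D(F)=\{G: F\preceq G\}$. If $B\in D(F)$, then $I(B)\subseteq D(F)$. Go through the sets $B\in D(F)$ in order of increasing size, and \emph{select} $B$ if it is not in $I(B')$ for any $B'$ selected earlier. By step 1, the intervals $I(B)$ of the selected sets partition $D(F)$.

\noindent 3. Put $A_F=\{\iota(F)\}$ if $F\neq\emptyset$, and $A_\emptyset=\emptyset$. We take the boxes
\[
Q(A_F,\,F,\,B,\,B\cup\Omega(B)),
\]
where $F\subseteq[N]$ and $B$ is selected in $D(F)$. Given a pair $C\subseteq G$, there is exactly one $F\preceq G$ with $A_F\subseteq C\subseteq F$, namely the smallest member of the chain of $G$ which contains $C$. Then $G\in I(B)$ for exactly one $B$ selected in $D(F)$. So the boxes form a partition. If $C$ is enlarged while $G$ is kept, then either $F$ grows or the box stays the same. Hence the partition is monotone, with $\phi=|F|$.

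\noindent 4. The hypothesis says that $N+1\geq\lfloor(s+2)^2/4\rfloor$, so $N+1\geq p(s+2-p)$ for every integer $p$. With $p=|B|+1$ we get
\[
|B\cup\Omega(B)|=p-2+\left\lfloor\frac{N+1}{p}\right\rfloor\geq s .
\]
As $|A_F|\leq1$, the type is $(1,N-s)$.
\end{proof}

Interchanging the letters $0$ and $2$ turns a partition of type $(a,b)$ into one of type $(b,a)$, but it need not preserve monotonicity. For the second partition we therefore use a different construction, based on the bracketing of \cite{GK}.

\begin{Lemma}\label{small}
Let $m=2r-1$. There is a monotone box partition of $\{0,1,2\}^m$ in which every box has at most one side $\{0\}$, and has either a side $\{1,2\}$ or at least $r$ sides different from $\{2\}$.
\end{Lemma}

\begin{proof}
1. In a word $w$, read $0$ and $1$ as opening brackets and $2$ as a closing bracket, and match the brackets in the usual way. The unmatched closing brackets precede the unmatched opening brackets. Let $i$ be the position of the first unmatched $0$, or $i=m+1$ if there is none. The unmatched letters before position $i$ consist of $u$ letters $2$ followed by $e$ letters $1$, for some $u,e\geq0$. Let $y$ be the position of the first of these $1$'s if $e$ is odd, and of the last of these $2$'s if $e$ is even and $u>0$. In the remaining case put $y=0$. Let $Q(w)$ be the box with the sides
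\begin{itemize}
\item $\{0\}$ at position $i$, if $i\leq m$,
\item $\{1,2\}$ at position $y$, if $y>0$,
\item $\{1\}$ at the other unmatched letters $1$ before position $i$,
\item $\{0,1\}$ at all other opening brackets, and $\{2\}$ at all other closing brackets.
\end{itemize}
Changing the letter at a side $\{0,1\}$ affects none of these data. Changing the letter at position $y$ preserves the matched pairs, changes the parity of $e$, and preserves $i$ and $y$. So $Q(w')=Q(w)$ for all $w'\in Q(w)$, and the boxes form a partition. If $y=0$, then every closing bracket is matched. So at least $r$ of the $2r-1$ letters are opening brackets, and their sides differ from $\{2\}$.

\noindent 2. Let $\nu$ be the number of sides $\{2\}$ of a box. We show that the partition is monotone for $\phi=(i,\nu,y)$, ordered lexicographically. Let $w'$ arise from $w$ by changing a $1$ at position $q$ to $2$, suppose $Q(w')\neq Q(w)$, and mark the data of $w'$ with primes. An opening bracket which is unmatched in $w'$ is also unmatched in $w$, so $i'\geq i$. We may assume $i'=i$. If $q>i$, then $\nu'=\nu+1$, so let $q<i$.

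If $w$ has $l$ letters $2$, then $\nu\leq l\leq\nu'$. We may assume that equality holds throughout. Then $y'>0$ and $e'$ is even, and either $y=0$ or $e$ is odd. In the first case we are done. In the second case $q\neq y$, since the boxes differ, and we must show that $y'>y$.

\noindent 3. For $0\leq j<i$ let $h(j)$ be the number of opening brackets minus the number of closing brackets among the first $j$ letters of $w$, and let $\mu$ be the minimum of $h$. Then $e=h(i-1)-\mu$, and $y-1$ is the last point where $h$ attains its minimum. Similarly $e'=h'(i-1)-\mu'$, and $y'$ is the first point where $h'$ attains its minimum.

We have $h'(j)=h(j)$ for $j<q$, and $h'(j)=h(j)-2$ for $j\geq q$. So $\mu-2\leq\mu'\leq\mu$. Since $e'-e=\mu-\mu'-2$ is odd, it follows that $\mu'=\mu-1$. If $q<y$, we would have $h'(y-1)=\mu-2$. Hence $q>y$. Finally $h'$ takes values below $\mu$ only at points $j\geq q$, and so $y'\geq q>y$.
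\end{proof}

\begin{Proposition}\label{brackets}
If $r\geq1$ and $N=r(2r-1)$, then $\{0,1,2\}^N$ has a monotone box partition of type $(N-r,1)$.
\end{Proposition}

\begin{proof}
Cut a word $w$ of length $N$ into $m=2r-1$ segments of length $r$, and let $\bar w\in\{0,1,2\}^m$ record the least letter of each segment. For each possible side $\sigma$, we partition the segments whose least letter lies in $\sigma$ into boxes as follows. Here $0\leq j<r$, and each $\tau_l$ is $\{0,1\}$ or $\{2\}$.
\[
\begin{array}{ll}
\sigma=\{2\}: & \{2\}^r,\\[2pt]
\sigma=\{1,2\}: & \{1,2\}^r,\\[2pt]
\sigma=\{1\}: & \{2\}^j\times\{1\}\times\{1,2\}^{r-j-1},\\[2pt]
\sigma=\{0,1\}: & \tau_1\times\cdots\times\tau_r,\quad\text{not all $\tau_l$ equal to $\{2\}$},\\[2pt]
\sigma=\{0\}: & \{1,2\}^j\times\{0\}\times\tau_{j+2}\times\cdots\times\tau_r .
\end{array}
\]
For each box $Q$ of Lemma~\ref{small}, taking products gives a partition of the set $\{w:\bar w\in Q\}$ into boxes. Together these partition $\{0,1,2\}^N$.

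Sides $\{0\}$ arise only from $\sigma=\{0\}$, which produces exactly one. A side $\sigma=\{1,2\}$ produces $r$ sides different from $\{2\}$, and every $\sigma\neq\{2\}$ produces at least one. By Lemma~\ref{small} the type is therefore $(N-r,1)$.

Suppose that changing a $1$ to a $2$ takes $w$ to a word $w'$ in a different box. Then $\bar w'$ equals $\bar w$, or arises from it by changing a $1$ to a $2$. If $Q(\bar w')\neq Q(\bar w)$, then $\phi(Q(\bar w))<\phi(Q(\bar w'))$. Otherwise the list above shows that the box of $w'$ has more sides $\{2\}$ than the box of $w$. So the partition is monotone when we order the boxes first by $\phi(Q(\bar w))$ and then by their number of sides $\{2\}$.
\end{proof}

\end{document}
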